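# A short proof of the Ellingsrud–Göttsche flip and wall-crossing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellingsrud and Göttsche showed that moduli spaces of rank two sheaves on a surface change by smooth blow-ups and blow-downs when the polarization crosses a good wall. We derive this from one elementary lemma: elementary modification of a family exchanges the conditions "the unstable locus is exactly this divisor" and "the extension is nonsplit". The blow-ups on the two sides therefore have the same universal property. The proof needs no Kodaira–Spencer computation, no obstruction class and no local model at the wall. The structure of the exceptional divisor and the wall-crossing formula for Donaldson invariants follow.

## 1. Introduction

### 1.1. The theorems

Let $S$ be a smooth complex projective surface. Fix $c_1\in NS(S)\subset H^2(S,\mathbb Z)$ and $c_2\in\mathbb Z$, and put
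$$\Delta=4c_2-c_1^2,\qquad N=\Delta-3\chi(\mathcal O_S)+q(S).$$
Torsion in $NS(S)$ is allowed. Schemes are of finite type over $\mathbb C$, points are closed, and a *family over $B$* is a $B$-flat coherent sheaf on $S\times B$. The letter $E$ denotes a torsion-free rank two sheaf with Chern classes $c_1,c_2$. We write $M_H$ for the moduli space of Gieseker $H$-semistable such sheaves.

A *filtration* of $E$ is an exact sequence
$$0\to F_1\to E\to F_2\to0$$
with $F_1,F_2$ torsion-free of rank one. Its *type* is
$$(\xi,n,m)=\big(c_1(F_1)-c_1(F_2),\ c_2(F_1),\ c_2(F_2)\big).$$
The possible types are those with $\xi\in c_1+2NS(S)$, $n,m\ge0$ and $n+m=d_\xi:=(\Delta+\xi^2)/4$. Let $\mathbf E_\xi^{n,m}$ be the set of sheaves with a nonsplit filtration of this type.

A class $\xi\in c_1+2NS(S)$ with $-\Delta\le\xi^2<0$ *defines a wall* if $\xi^\perp$ meets the ample cone; the wall is that intersection. *Chambers* are the components of the complement of the walls. Fix ample divisors $H_-,H_+$ in chambers on opposite sides of a wall $W$, whose closures share a nonempty open subset of $W$. Put
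$$A^+(W)=\{\xi\text{ defining }W:\ \xi\cdot H_+>0\}.$$
The wall is *good* if $H^0(\mathcal O_S(L+K_S))=0$ for every divisor $L$ whose class defines $W$.

**Theorem A** ([EG, Theorem 5.4], with the description of the exceptional divisor from [EG, Corollary 4.7]). *Suppose that $W$ is good, and that $p_g(S)=0$ or $K_S$ is trivial. There are projective schemes $M_a$ for $0\le a\le1$, and finitely many miniwalls $a\in(0,1)$, which partition the types with $\xi\in A^+(W)$ into sets $A^+(a)$, such that the following hold.*

1. *$M_0=M_{H_-}$ and $M_1=M_{H_+}$.*
2. *$M_a$ is constant on each minichamber, that is, on each component of the complement of the miniwalls.*
3. *Let $M_-$ and $M_+$ be the spaces just below and just above a miniwall $a$. Then*
$$P_-=\coprod_{A^+(a)}\mathbf E_\xi^{n,m}\subset M_-,\qquad P_+=\coprod_{A^+(a)}\mathbf E_{-\xi}^{m,n}\subset M_+$$
*are smooth closed subschemes. They are projective bundles over the space $T$ of pairs $(F_1,F_2)$ of type in $A^+(a)$. The scheme $M_\pm$ is smooth of dimension $N$ along $P_\pm$. There is an isomorphism*
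$$\mathrm{Bl}_{P_-}M_-\cong\mathrm{Bl}_{P_+}M_+$$
*that identifies the exceptional divisors over $T$.*
4. *For any ample $H\in W$ in the closure of both chambers, each $M_a$ is a moduli space of $H$-semistable parabolic sheaves.*
5. *The exceptional divisor in (3) is $P_-\times_TP_+$ if $p_g=0$. If $K_S$ is trivial, then $P_-$ and $P_+$ are dual projective bundles and the exceptional divisor is their incidence variety. In that case the change is Mukai's elementary transformation.*

Blowing up a connected component deletes it. So (3) says that $M_+$ is obtained from $M_-$ as follows:

- blow up the $\mathbf E_\xi^{n,m}$ with $0\le\dim<N$, and blow down the exceptional divisors to the $\mathbf E_{-\xi}^{m,n}$;
- delete the $\mathbf E_\xi^{n,m}$ of dimension $N$;
- add the $\mathbf E_{-\xi}^{m,n}$ of dimension $N$.

For $p_g=0$, formula (4.1) below shows that the added pieces are those with $\mathbf E_\xi^{n,m}=\emptyset$, which is the wording of [EG]. For trivial $K_S$ that wording overlooks the case where $\dim\operatorname{Ext}^1(F_1,F_2)=1$, in which one component is deleted and another is added.

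For the second theorem let $p_g=q=0$. For a sheaf $\mathcal U$ put $\theta(\mathcal U)=c_2(\mathcal U)-\frac14c_1(\mathcal U)^2$. Suppose that $M_H$ is a fine moduli space, of dimension $N$ or empty, with universal sheaf $\mathcal U$. For $\alpha\in H_2(S,\mathbb Q)$ and $l+2r=N$, define
$$\Phi_H=\int_{M_H}(\theta(\mathcal U)/\alpha)^l\,(\theta(\mathcal U)/pt)^r .$$

Let $T_\xi=\coprod_{n+m=d_\xi}S^{[n]}\times S^{[m]}$, with universal subschemes $\mathcal Z_1,\mathcal Z_2\subset S\times T_\xi$. For $\beta\in H_*(S,\mathbb Q)$ put $\tilde\beta=([\mathcal Z_1]+[\mathcal Z_2])/\beta$. Finally put
$$V_\xi=\mathcal Ext^1_{S\times T_\xi/T_\xi}\big(I_{\mathcal Z_1},\ I_{\mathcal Z_2}(-\xi)\oplus I_{\mathcal Z_2}(K_S-\xi)\big),\qquad e_\xi=d_\xi-\tfrac12\xi\cdot(\xi-K_S)-1 .$$
We write $s=1/c$ for the Segre class.

**Theorem B** ([EG, Theorem 6.13]). *Let $p_g=q=0$ and let $W$ be good. If $c_1$ is divisible by $2$ modulo torsion, assume $8\nmid\Delta$. Then $M_{H_\pm}$ are fine moduli spaces; as in the definition of $\Phi$, suppose they have dimension $N$ or are empty. Let $n_2$ be the order of the $2$-torsion subgroup of $H^2(S,\mathbb Z)$. Then*
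$$\Phi_{H_+}-\Phi_{H_-}=n_2\sum_{\xi\in A^+(W)}\sum_{b=0}^l\sum_{c=0}^r(-1)^{r-c+e_\xi}\,2^{b+2c-N}\binom lb\binom rc\langle\xi,\alpha\rangle^{l-b}\int_{T_\xi}\tilde\alpha^{\,b}\,\widetilde{pt}^{\,c}\,s_{2d_\xi-b-2c}(V_\xi).$$

The words "modulo torsion" are absent from [EG], but they lose no case. If $c_1-2\beta$ is torsion and $\Delta=8n$, take $Z$ of length $n$. Then $I_Z(\beta)\oplus I_Z(c_1-\beta)$ is strictly semistable for every $H$, so $\Phi_H$ is not defined.

Where the comparison theorems of Li and Morgan [Li, Mor] apply, $\Phi_H$ is the Donaldson invariant up to a sign independent of $H$. The evaluation of the leading terms in [EG, §7] is a computation on Hilbert schemes that starts from Theorem B. We do not repeat it.

### 1.2. Earlier proofs, and what is new

Ellingsrud and Göttsche [EG], and independently Friedman and Qin [FQ] for rational surfaces, use elementary modifications in the style of Thaddeus [Th1]. The proof in [EG] computes the normal bundle of $P_-$ through the Kodaira–Spencer map. It then identifies the class of the modified extension with a normal direction. Finally it compares the two blow-ups inside $M_-\times M_+$.

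Matsuki and Wentworth [MW] realize the change as a variation of GIT quotients. Obtaining smooth blow-ups by that route requires a local analysis at the strictly semistable points, by slice theorems [Th2] or Ext-quiver models [To]. Mochizuki [Moc] proves a much more general wall-crossing formula using master spaces and virtual localization.

The closest work is that of Yamada [Ya, §§2–4], who proved that the two blow-ups agree for arbitrary walls. She defines the centres by relative Quot schemes, as we do. She then constructs an auxiliary obstruction extension, relates it to a lifting problem over Artin rings, and identifies it with the modified family. A further argument shows that the resulting morphism is a blow-up. The stability analysis is quoted from [EG].

What is new here is the proof, which is simpler in three respects.

- **Lemma 4** replaces the Kodaira–Spencer analysis of [EG] and the obstruction theory of [Ya]. Its proof observes that a splitting of the modified fibre and an extension of the destabilizing quotient are *the same subsheaf*. Applying it twice gives the isomorphism of blow-ups. The lemma is a form, over an arbitrary base, of the basic step in Langton's argument [La], and is the counterpart of Yamada's lifting criterion.
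- **The exceptional divisor** is determined after the flip has been constructed, by restricting one exact sequence to a projective space. No normal bundle has to be computed beforehand.
- **The stability analysis** reduces to two short lemmas and uses no earlier results on chambers.

Our bookkeeping in Theorem B uses a one-variable form of the formula, as in Göttsche–Nakajima–Yoshioka [GNY].

### 1.3. Standard facts used

We use Quot schemes, base change, Serre duality and Riemann–Roch, together with three facts that [EG] also quotes. None of them compares different stability conditions.

**(S1)** For rational weights, semistable parabolic sheaves have a projective coarse moduli scheme $M$. It is a good quotient, by a projective linear group, of a parameter scheme carrying a tautological family. Over the stable locus $M^s$ the quotient map is a principal bundle ([MY, Yo]; see [Ya, §2] for our case). Thus open subsets of $M$ corepresent the corresponding subfunctors, and $M^s$ represents the étale sheafification of the functor of stable families.

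**(S2)** For the spaces $M_a$ defined below, a stable sheaf $E$ is simple and the tangent space at $E$ is $\operatorname{Ext}^1(E,E)$. The space is smooth at $E$ if $\operatorname{Ext}^2(E,E)=0$ or $K_S$ is trivial ([Mu], [HL, §4.5]).

**(S3)** Torsion-free rank one sheaves with Chern classes $(\beta,n)$ have the fine moduli space $\operatorname{Pic}^\beta(S)\times S^{[n]}$. It is smooth and projective of dimension $q+2n$ [HL, Chapter 4].

Sections 2 and 3 use no hypothesis on $S$ or $W$.

## 2. Stability

Fix an ample $H\in W$ in the closure of both chambers. For a type $(\xi,n,m)$ and a real divisor $L$, put
$$w(L)=\xi\cdot\big(L+\tfrac12(c_1-K_S)\big)+m-n .$$
For integral $L$, Riemann–Roch gives $w(L)=\chi(F_1(L))-\chi(F_2(L))$.

Since $H^\perp$ is negative definite, only finitely many types have $\xi$ defining a wall through $H$. Choose divisors $L_0,L_1$, with $L_1-L_0$ effective, such that for all these types
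$$\operatorname{sign}w(L_0)=\operatorname{sign}(\xi\cdot H_-),\qquad \operatorname{sign}w(L_1)=\operatorname{sign}(\xi\cdot H_+).\tag{2.1}$$
Suitable large multiples of $H_-$ and $H_+$ will do. When $H$ lies on only one wall, so will the choice of [EG], namely $L_1=-L_0$ a large multiple of $H_+-H_-$, with $H_+$ scaled to make this effective.

For $a\in[0,1]$ put $L_a=(1-a)L_0+aL_1$ and
$$p_a(F)=(1-a)\,\chi(F(L_0+kH))+a\,\chi(F(L_1+kH)).$$
Polynomials in $k$ are compared for $k\gg0$. The function $p_a$ is additive, and positive on nonzero sheaves. The *weight at $a$* of a filtration is
$$p_a(F_1)-p_a(F_2)=w(L_a+kH).$$
Call $E$ *$a$-semistable* if all its filtrations have weight $\le0$, and *$a$-stable* if all have weight $<0$.

The polynomial $p_a(E)$ is the parabolic Hilbert polynomial of $E(L_1)\supset E(L_0)$ with parabolic weight $a$. So this notion is parabolic $H$-(semi)stability, and (S1) gives a moduli space $M_a$ for rational $a\in(0,1)$.

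**Lemma 1.** *The weights at $0$ and $1$ have the signs of $w(kH_-)$ and $w(kH_+)$ respectively. If $\xi$ does not define $W$, the sign of the weight is independent of $a$. If $\xi\in A^+(W)$, the weight equals $w(L_a)$, increases strictly with $a$, and vanishes at a rational $a\in(0,1)$.*

*Proof.* If $\xi$ is numerically trivial, then $w$ is the constant $m-n$. If $\xi$ defines $W$, then $\xi\cdot H=0$ and everything follows from (2.1).

In the remaining case, $\xi$ has one and the same strict sign on both chambers. This is clear if $\xi^\perp$ misses the ample cone. Otherwise $\xi^2<0$ by the Hodge index theorem, so $\xi$ defines a wall other than $W$. That wall cannot separate the two chambers, because their closures share an open subset of $W$.

Hence $\xi\cdot H$ has this sign or is zero. If it is nonzero, it determines the sign of the weight for all $a$. If it is zero, then $w(L_0)$ and $w(L_1)$ have this sign by (2.1), and so does $w(L_a)$. ∎

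Let $A^+(a)$ be the set of types with $\xi\in A^+(W)$ and $w(L_a)=0$. Call $a$ a *miniwall* if $A^+(a)\neq\emptyset$.

By Lemma 1, (semi)stability is constant on minichambers, which defines $M_a$ for all $a$. At the endpoints it is Gieseker (semi)stability for $H_-$ and $H_+$. This proves parts (1) and (2) of Theorem A.

The lemma also shows that (semi)stability depends on $H,L_0,L_1,a$ only through the mutually proportional numbers $\xi\cdot L_a$ for $\xi\in A^+(W)$. Other choices therefore give the same sequence of spaces. This proves part (4).

Now fix a miniwall $a$, choose $a_-<a<a_+$ in the adjacent minichambers, and put $M_\pm=M_{a_\pm}$. Call a filtration of type $(\xi,n,m)$

- *critical of sign $-$* if $(\xi,n,m)\in A^+(a)$;
- *critical of sign $+$* if $(-\xi,m,n)\in A^+(a)$.

A critical filtration of sign $\pm$ has weight zero at $a$, negative at $a_\pm$, and positive at $a_\mp$. The weight of any other filtration has the same sign at $a_-$, $a$ and $a_+$.

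**Lemma 2.** *Let $0\to K\to E\to Q\to0$ be critical of sign $\pm$. Then $E$ is $a$-semistable. It is $a_\pm$-stable if the sequence is nonsplit, and it is not $a_\pm$-semistable if the sequence splits.*

*Proof.* If $F\ne K$ is the subsheaf of another filtration, then $F\to Q$ is injective. So
$$p_a(F)\le p_a(Q)=\tfrac12p_a(E),$$
and equality forces $F\to Q$ to be an isomorphism, which splits the sequence. Thus $E$ is $a$-semistable. In the nonsplit case all other filtrations have negative weight at $a$, and hence at $a_\pm$. In the split case the opposite filtration has positive weight at $a_\pm$. ∎

Thus the set $P_\pm$ of Theorem A lies in $M_\pm^s$. An $a_\pm$-semistable sheaf outside $P_\pm$ has no critical filtration. For sheaves with no critical filtration, (semi)stability is the same at $a_-$, $a$ and $a_+$.

## 3. The two blow-ups agree

### 3.1. The centres

**Lemma 3.** *Let $\mathcal E$ be a family of $a$-semistable sheaves over $B$. There is a closed subscheme $Z_\pm(\mathcal E)\subset B$ with the following property. A morphism $B'\to B$ factors through it if and only if $\mathcal E_{B'}$ has a $B'$-flat quotient inducing a critical filtration of sign $\pm$ on every fibre. This quotient is then unique.*

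*Proof.* A rank one quotient $Q$ of an $a$-semistable $E$ with $p_a(Q)=\frac12p_a(E)$ is torsion-free, since otherwise $Q/\text{torsion}$ would destabilize $E$. So the quotients in question are singled out by their rank and Chern classes. They form a finite union $Z$ of connected components of the relative Quot scheme, and $Z$ is projective over $B$.

Let $\mathcal E_{B'}/\mathcal K$ and $\mathcal Q$ be two such quotients, and let $x\in B'$. With respect to $H_\mp$, the slopes of the fibres satisfy $\mu(K_x)>\mu(E_x)>\mu(Q_x)$. Hence $\operatorname{Hom}(K_x,Q_x)=0$.

By flatness, $\mathfrak m_x^i\mathcal Q/\mathfrak m_x^{i+1}\mathcal Q$ is a direct sum of copies of $Q_x$. So the image of $\mathcal K\to\mathcal Q$ lies in $\mathfrak m_x^i\mathcal Q$ for all $x$ and $i$, and it vanishes by Krull's intersection theorem. By symmetry the two quotients coincide. Thus $Z\to B$ is a proper monomorphism, that is, a closed immersion. ∎

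Apply this to the tautological family of (S1) for $M_\pm$. We get an invariant closed subscheme contained in the stable locus. It descends to a closed subscheme $P_\pm\subset M_\pm$, whose pull-back under the classifying map of any family $\mathcal E$ is $Z_\pm(\mathcal E)$. By Section 2, the two complements corepresent the same functor, so
$$M_-\setminus P_-=M_+\setminus P_+ .\tag{3.1}$$

### 3.2. The involution

Let $\mathcal E$ be a family of $a$-semistable sheaves over $B$. Let $D$ be an effective Cartier divisor on $B$ contained in $Z_\pm(\mathcal E)$, with filtration
$$0\to\mathcal K\to\mathcal E|_D\to\mathcal Q\to0 .$$
The *modification* of $\mathcal E$ along $D$ is $\mathcal E'=\ker(\mathcal E\to\mathcal Q)$.

As $\mathcal Q$ is flat over $D$, we have $\operatorname{Tor}^B_i(\mathcal Q,-)=\mathcal Q\otimes_{\mathcal O_D}\operatorname{Tor}_i^B(\mathcal O_D,-)$. The case $i=2$ shows that $\mathcal E'$ is flat over $B$. The case $i=1$ shows that modification commutes with any base change under which $D$ remains a Cartier divisor.

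The inclusions $\mathcal E'(-D)\subset\mathcal E(-D)\subset\mathcal E'$ give
$$0\to\mathcal Q(-D)\to\mathcal E'|_D\to\mathcal K\to0 .\tag{3.2}$$
So $\mathcal E'$ is a family of $a$-semistable sheaves by Lemma 2, and $D\subset Z_\mp(\mathcal E')$. Modifying again gives
$$\mathcal E''=\mathcal E(-D).\tag{3.3}$$

**Lemma 4.** *The fibre of (3.2) at $x\in D$ is nonsplit if and only if $Z_\pm(\mathcal E)=D$ near $x$.*

*Proof.* Shrink $B$ so that $D$ has an equation $t$. Let $\mathfrak m$ be the ideal of $x$, and let $D_1\supset D$ be the subscheme defined by $t\mathfrak m$. The ideal of $Z_\pm(\mathcal E)$ lies in $(t)$. It differs from $(t)$ at $x$ exactly when it lies in $t\mathfrak m$. By Lemma 3, this happens exactly when $\mathcal Q$ extends to a flat quotient of $\mathcal E$ over $D_1$.

We show that such extensions, and splittings of the fibre of (3.2), are both the same thing as subsheaves $\mathcal N\subset\mathcal E'$ satisfying
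$$\text{the map }t:\mathcal E\to\mathcal E'\text{ induces an isomorphism }Q_x\xrightarrow{\ \sim\ }\mathcal E'/\mathcal N.\tag{$*$}$$
Here the fibre $Q_x$ is viewed as a quotient of $\mathcal E$.

*Splittings.* The inclusion $Q_x\to E'_x$ in (3.2) is induced by $t$. So the subsheaves satisfying $(*)$ are exactly the kernels of the maps $\mathcal E'\to E'_x\to Q_x$ in which the second arrow is a retraction.

*Extensions.* A quotient $\mathcal G=\mathcal E/\mathcal N$ restricts to $\mathcal Q$ on $D$ exactly when $\mathcal N+t\mathcal E=\mathcal E'$. This is the surjectivity in $(*)$. When it holds,
$$\mathcal G/\mathfrak m\mathcal G=Q_x,\qquad t\mathcal G=\mathcal E'/\mathcal N .$$
The ideal of $D$ in $D_1$ is $\mathbb C\cdot t$ and has square zero. By the local criterion for flatness [Mat, Theorem 22.3], $\mathcal G$ is a flat $\mathcal O_{D_1}$-module exactly when $t$ induces an isomorphism $\mathcal G/\mathfrak m\mathcal G\to t\mathcal G$. This is $(*)$. ∎

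**Proposition 5.** *The identification (3.1) extends to an isomorphism $\mathrm{Bl}_{P_-}M_-\cong\mathrm{Bl}_{P_+}M_+$ that identifies the exceptional divisors. Over the stable loci, the two projections classify, étale locally, a family and its modification along the exceptional divisor.*

*Proof.* Let $\mathcal E$ be a family of $a_-$-stable sheaves for which $D=Z_-(\mathcal E)$ is a Cartier divisor. We apply Lemma 4 twice.

- Applied to $\mathcal E$, it shows that (3.2) is nonsplit on every fibre. So $\mathcal E'$ is $a_+$-stable over $D$ by Lemma 2. Off $D$ the fibres have no critical filtration and are also $a_+$-stable.
- Applied to $\mathcal E'$, it shows that $Z_+(\mathcal E')=D$, because $\mathcal E''=\mathcal E(-D)$ is nonsplit over $D$.

The same holds with the signs exchanged.

Let $\mathcal C_\pm$ be the category of morphisms $g:B\to M_\pm^s$ such that $g^{-1}(P_\pm)$ is an effective Cartier divisor, possibly empty. Its final object is $\mathrm{Bl}_{P_\pm}M^s_\pm$, by the universal property of blowing up.

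Such a $g$ is given étale locally by families, unique up to local isomorphism. Modification commutes with étale base change and with the morphisms of $\mathcal C_\pm$. So it defines functors $\mathcal C_-\rightleftarrows\mathcal C_+$ that preserve $B$ and the divisor. They are mutually inverse by (3.3), since $\mathcal E(-D)$ and $\mathcal E$ are isomorphic locally on $B$. Hence the final objects agree.

Modification does nothing off $D$, so this isomorphism glues with (3.1). ∎

Write $\widetilde M$ for the common blow-up and $j:D\to\widetilde M$ for its exceptional divisor.

## 4. Good walls: end of the proof of Theorem A

Assume now the hypotheses of Theorem A.

**The centres are projective bundles.** By (S3), $T$ is smooth and projective, with universal sheaves $\mathcal F_1,\mathcal F_2$. A component of type $(\xi,n,m)$ has dimension $2d_\xi+2q$.

We have $\operatorname{Hom}(F_1,F_2)=\operatorname{Hom}(F_2,F_1)=0$, because each of $\pm\xi$ is negative on some ample class. The corresponding $\operatorname{Ext}^2$ groups vanish by Serre duality and goodness. So the spaces $\operatorname{Ext}^1(F_2,F_1)$ and $\operatorname{Ext}^1(F_1,F_2)$ form vector bundles $A_-$ and $A_+$ on $T$, compatibly with base change. By Riemann–Roch their ranks are
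$$e_\pm=d_\xi-\tfrac12\xi\cdot(\xi\pm K_S)-\chi(\mathcal O_S).$$

By Lemmas 2 and 3, a morphism $B\to P_-$ is étale locally the same as a flat, fibrewise nonsplit extension of type in $A^+(a)$, up to isomorphism. Its two ends give a morphism $B\to T$. Its class is a nowhere vanishing section of the pull-back of $A_-$, well defined up to a unit. Hence $P_-=\mathbb P(A_-)$, the bundle of lines in $A_-$. Likewise $P_+=\mathbb P(A_+)$. By (3.2), the two maps $D\to P_\pm\to T$ agree.

**Smoothness.** Let $E\in P_\pm$. If $p_g=0$, then $\operatorname{Ext}^2(F_i,F_i)=H^0(K_S)^\vee=0$ as well, so $\operatorname{Ext}^2(E,E)=0$. If $K_S$ is trivial, then $\operatorname{Ext}^2(E,E)=\mathbb C$. In both cases (S2) shows that $M_\pm$ is smooth at $E$, of dimension
$$1+p_g-\chi(E,E)=N .$$
With Proposition 5, this proves part (3).

The rank formulas give $N=\dim T+e_-+e_+-1-p_g$ on each component of $T$. So, wherever $P_\pm$ is nonempty,
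$$\operatorname{codim}P_\pm=e_\mp-p_g .\tag{4.1}$$

**The exceptional divisor.** Let $\Pi\cong\mathbb P^{e_+-p_g-1}$ be the fibre of $D\to P_-$ over a sheaf $E$ with factors $F_1,F_2$. Let $\mathcal E$ be the pull-back of a universal family from an étale neighbourhood of $E$. Both $\mathcal E$ and its filtration are constant along $\Pi$, and $\mathcal O(-D)|_\Pi=\mathcal O(1)$. So (3.2) restricts to
$$0\to F_2\boxtimes\mathcal O_\Pi(1)\to\mathcal E'|_\Pi\to F_1\boxtimes\mathcal O_\Pi\to0 .$$
Its class lies in $\operatorname{Ext}^1(F_1,F_2)\otimes H^0(\mathcal O_\Pi(1))$ and vanishes nowhere, by Lemma 4. Therefore $\Pi\to\mathbb P\operatorname{Ext}^1(F_1,F_2)$ is a linear embedding of codimension $p_g$.

The proper morphism $D\to P_-\times_TP_+$ is thus a closed immersion on each fibre over $P_-$, and hence a closed immersion. If $p_g=0$, it is surjective with reduced target, so it is an isomorphism.

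Now let $K_S$ be trivial. The Yoneda product into $\operatorname{Ext}^2(F_2,F_2)=\mathbb C$ is a perfect pairing of $A_-$ with $A_+$. Take $x\in D$, and restrict to a smooth curve meeting $D$ transversally at $x$, with local parameter $t$. As $\mathcal O_S$-modules, we have an extension
$$0\to E'_x\to\mathcal E/t\mathcal E'\to F_2\to0 ,$$
whose push-out along $E'_x\to F_1$ is $\mathcal E/t\mathcal E=E_x$.

So the class $[E_x]\in\operatorname{Ext}^1(F_2,F_1)$ lifts to $\operatorname{Ext}^1(F_2,E'_x)$. By the long exact sequence, its product with $[E'_x]$ is zero. Hence $D$ lies in the incidence variety. Both are bundles of hyperplanes over $P_-$, so they are equal. This proves part (5) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Universal sheaves.** Let $a'\in[0,1]$ lie in a minichamber. By the proof of Lemma 1, a filtration of weight zero at $a'$ has $\xi$ torsion and $n=m$, so $\Delta=8n$. This is excluded by hypothesis, so $M_{a'}=M_{a'}^s$.

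Since $p_g=0$, the group $NS(S)=H^2(S,\mathbb Z)$ is unimodular modulo torsion. So there are two cases.

- Some $L$ has $c_1\cdot L$ odd. Then $\chi(E(L))-\chi(E)$ is odd.
- Some $\beta$ has $c_1-2\beta$ torsion. Then $\chi(E(-\beta))=2-\Delta/4$ is odd.

As $E$ has rank two, adding multiples of the class of a point gives $v\in K(S)$ with $\chi(E\otimes v)=1$. Twist each local universal family $\mathcal E$ by $\det R\mathrm{pr}_*(\mathcal E\otimes v)^{-1}$. Scalars then act trivially, so the twisted families glue, as in [HL, §4.6].

Thus every $M_{a'}$ is fine. By Theorem A it has dimension $N$ or is empty. So $\Phi$ is defined in each minichamber, and it suffices to compute its jump $\Phi_+-\Phi_-$ at one miniwall.

**Restriction to the centres.** Each type in $A^+(a)$ contributes $n_2$ copies of $S^{[n]}\times S^{[m]}$ to $T$, one for each $\beta$ with $2\beta=c_1+\xi$. On such a copy take $\mathcal F_1=I_{\mathcal Z_1}(\beta)$ and $\mathcal F_2=I_{\mathcal Z_2}(c_1-\beta)$. Then $e_-=e_\xi$, and relative Serre duality gives $A_+\oplus A_-^\vee=V_\xi$.

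Let $\tau_\pm$ be the tautological line subbundle on $P_\pm$, and put $u_-=c_1(\tau_-)$ and $u_+=-c_1(\tau_+)$. Up to a twist by a line bundle from the base, the universal sheaf is an extension of $\mathcal F_2\otimes\tau_-$ by $\mathcal F_1$ on $P_-$, and of $\mathcal F_1\otimes\tau_+$ by $\mathcal F_2$ on $P_+$. Such twists do not change $\theta$. So $\theta$ restricts on $S\times P_\pm$ to $\Theta(u_\pm)$, where
$$\Theta(u)=[\mathcal Z_1]+[\mathcal Z_2]-\tfrac14(\xi-u)^2 .$$
The integrand of $\Phi_\pm$ therefore restricts on $P_\pm$ to $f(u_\pm)$, where
$$f(u)=\big(\tilde\alpha+\tfrac12\langle\xi,\alpha\rangle u\big)^l\big(\widetilde{pt}-\tfrac14u^2\big)^r .$$

**The difference on $\widetilde M$.** Let $\mathcal E$ be the pull-back to $\widetilde M$ of the universal sheaf of $M_-$. By Proposition 5, $\mathcal E'$ is the pull-back of that of $M_+$, up to a twist. On $S\times D$, the two descriptions above and (3.2) give
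$$c_1(\mathcal K)-c_1(\mathcal Q)=\xi-u_-,\qquad c_1(\mathcal K)-c_1(\mathcal Q(-D))=\xi-u_+ .$$
Hence $j^*[D]=u_--u_+$.

For a polynomial $g(u)$, write
$$\partial g=\frac{g(u_-)-g(u_+)}{u_--u_+},$$
where the division is done formally.

Since $\widetilde M$ is smooth near $D$, the Gysin map $j_*$ is defined, and Riemann–Roch gives
$$\operatorname{ch}\mathcal E-\operatorname{ch}\mathcal E'=j_*\big(1+c_1(\mathcal Q)-\tfrac12j^*[D]+\cdots\big).$$
Using $\theta=\frac14c_1^2-\operatorname{ch}_2$, we obtain
$$\theta(\mathcal E)-\theta(\mathcal E')=j_*\Big(\tfrac12\big(c_1(\mathcal K)-c_1(\mathcal Q)\big)+\tfrac14j^*[D]\Big)=j_*\Big(\tfrac12\xi-\tfrac14(u_-+u_+)\Big)=j_*\partial\Theta .$$

Consider triples $(x_-,x_+,g)$ with $x_\pm\in H^{\rm ev}(\widetilde M,\mathbb Q)$ and $g\in H^{\rm ev}(T,\mathbb Q)[u]$ such that
$$j^*x_\pm=g(u_\pm),\qquad x_--x_+=j_*\partial g .$$
They are closed under multiplication. Indeed, if $(y_-,y_+,h)$ is another such triple, the projection formula gives
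$$x_-y_--x_+y_+=j_*\big(\partial g\cdot h(u_-)+g(u_+)\,\partial h\big)=j_*\partial(gh).$$
The slant products of $(\theta(\mathcal E),\theta(\mathcal E'),\Theta)$ with $\alpha$ and with $pt$ are such triples. So on $\widetilde M$, the integrand of $\Phi_-$ minus that of $\Phi_+$ equals $j_*\partial f$.

**Integration.** Taking deleted and added components into account by (4.1), a component of $T$ contributes to $\Phi_+-\Phi_-$ the amount
$$-\int_{P_-\times_TP_+}\partial f\quad\text{if }e_-,e_+>0,\qquad -\int_{P_-}f(u_-)\quad\text{if }e_+=0,\qquad \int_{P_+}f(u_+)\quad\text{if }e_-=0 .$$
Push-forward to $T$ sends
$$u_+^i\mapsto s_{i+1-e_+}(A_+),\qquad u_-^i\mapsto(-1)^{e_--1}s_{i+1-e_-}(A_-^\vee).$$
Also $\partial(u^k)=\sum_{i+i'=k-1}u_-^iu_+^{i'}$. So in all three cases the contribution is obtained from $f$ by substituting
$$u^k\longmapsto(-1)^{e_\xi}\,s_{k+1-e_--e_+}(V_\xi)$$
and integrating over that component of $T$. By the binomial theorem,
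$$f(u)=\sum_{b,c}(-1)^{r-c}\,2^{b+2c-N}\binom lb\binom rc\langle\xi,\alpha\rangle^{l-b}\,\tilde\alpha^{\,b}\,\widetilde{pt}^{\,c}\,u^{N-b-2c},$$
and $N+1-e_--e_+=2d_\xi$. Each type with $\xi\in A^+(W)$ occurs at exactly one miniwall and contributes $n_2$ components to $T$. Summing over the miniwalls gives Theorem B. ∎
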